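\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfg}{\mathbf{G}}
\newcommand{\canarrowL}{\xrightarrow[\cL]{\mathrm{can}}}

\begin{document}
\pagestyle{plain}

\title{A short proof of the canonical Ramsey theorem with list
  constraints in random (hyper-)graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Alvarado, Kohayakawa, Morris and Mota used hypergraph containers to
  show that if $p=\omega(n^{-1/m_k(H)})$, then almost every
  $\bfg^{(k)}(n,p)$ contains canonically coloured copies of the
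  $k$-graph~$H$ however its edges are coloured from prescribed lists
  of bounded size. We give a short proof of this theorem, and of its
  strengthening to locally dense host graphs, that quotes only the
  classical theorem of Erd\H{o}s and Rado. A deletion argument deals
  with one fixed colouring, and an induction on the number of
  unexposed edges passes from one colouring to all of them. No
  containers, regularity, or concentration or correlation inequalities
  are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ramsey's theorem~\cite{R30} finds a monochromatic copy of a given
graph~$H$ in every large clique whose edges are coloured with a bounded
number of colours. Erd\H{o}s and Rado~\cite{ER50} showed that, once
the number of colours is unrestricted, one of three patterns must still
appear.

\begin{definition}[Canonical copies of graphs]
  \label{def:graph}
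  Let $\sigma$ be an ordering of $V(H)$. An edge-coloured copy of~$H$
  is \emph{canonical with respect to~$\sigma$} if it is monochromatic,
  rainbow (no colour is repeated) or lexicographic (two edges have the
  same colour exactly when they have the same first vertex
  under~$\sigma$).
\end{definition}

\subsection{Sparse Ramsey theory and random graphs}

For a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$ with at least
two edges, put
\[
  m_k(H):=\max\left\{\frac{e(F)-1}{v(F)-k}: F\subseteq H,\ v(F)>k\right\}.
\]
R\"odl and Ruci\'nski~\cite{RR95} proved that if
$p=\omega(n^{-1/m_2(H)})$, then asymptotically almost surely (a.a.s.)\
every colouring of $\bfg(n,p)$ with a fixed number of colours has a
monochromatic copy of the graph~$H$. Alvarado, Kohayakawa, Morris and
Mota~\cite{AKMM} obtained a canonical counterpart in which the total
number of colours is arbitrary, but each edge has few to choose from.

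\begin{definition}[List constraints]
  An \emph{$r$-list assignment} $\cL$ gives each edge $e$ a non-empty
  set $\cL(e)\subseteq\NN$ of at most $r$ colours. A colouring~$\chi$
  is \emph{compatible} with~$\cL$ if $\chi(e)\in\cL(e)$ for each
  coloured edge~$e$. We write $G\canarrowL H$ if, for every
  ordering~$\sigma$ of $V(H)$, every compatible colouring of~$G$
  contains a copy of~$H$ that is canonical with respect to~$\sigma$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.6]{AKMM}}]
  \label{thm:main}
  Fix $r\geq1$ and a graph $H$ with at least two edges, and let $\cL$
  be an $r$-list assignment on $E(K_n)$. If $p=\omega(n^{-1/m_2(H)})$,
  then a.a.s.\ $\bfg(n,p)\canarrowL H$.
\end{theorem}

The purpose of this note is to give a short, elementary proof of this
theorem. The proof also yields the two stronger forms established
in~\cite{AKMM}: one for locally dense host graphs, with exponentially
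small failure probability (Theorem~\ref{thm:local}), and one for
hypergraphs, which we state next.

\subsection{Hypergraphs}

For an ordered set $e=\{x_1<\dots<x_k\}$ and $I\subseteq[k]$, let
$\pi_I(e):=\{x_i:i\in I\}$ and $\iota(I):=\{k+1-i:i\in I\}$. A
\emph{transversal} is a family $\cT\subseteq2^{[k]}$ with exactly one
member in each of the sets $\{I,\iota(I)\}$.

\begin{definition}[Canonical copies of hypergraphs]
  Let $H$ be a $k$-graph, $\sigma$ an ordering of $V(H)$ and $\cT$ a
  transversal. An edge-coloured copy of~$H$ is \emph{canonical with
  respect to $\sigma$ and~$\cT$} if there is $I\in\cT$ such that two
  edges $e,e'$ of~$H$ have the same colour exactly when
  $\pi_I(e)=\pi_I(e')$, the projections being taken under~$\sigma$.
\end{definition}

Definition~\ref{def:graph} is the case $k=2$ and
$\cT=\{\emptyset,\{1\},\{1,2\}\}$. For $k$-graphs, the notation
$G\canarrowL H$ asks for a canonical copy for every pair $(\sigma,\cT)$.

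\begin{theorem}[{\cite[Theorem~1.11]{AKMM}}]
  \label{thm:hyper}
  Fix $k\geq2$, $r\geq1$ and a $k$-graph $H$ with at least two edges,
  and let $\cL$ be an $r$-list assignment on $E(K_n^{(k)})$. If
  $p=\omega(n^{-1/m_k(H)})$, then a.a.s.\
  $\bfg^{(k)}(n,p)\canarrowL H$.
\end{theorem}

\subsection{Related work}

The hypergraph version of the R\"odl--Ruci\'nski result is due to
Friedgut, R\"odl and Schacht~\cite{FRS10} and to Conlon and
Gowers~\cite{CG16}; for recent developments of the transference method
of the latter, see~\cite{ABLM,N26}. Without lists, the canonical
problem was solved for graph cliques by Kam\v{c}ev and
Schacht~\cite{KS} and, up to a logarithmic factor, for even cycles
in~\cite{AKMM2}.

The proof in~\cite{AKMM} adapts that of Nenadov and
Steger~\cite{NS16}. It verifies degree conditions and a robust form of
supersaturation for an auxiliary hypergraph, applies the container
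theorem~\cite{BMS15,ST15}, and takes a union bound over fingerprints.
Most of the difficulty lies in the container theorem, of which short
proofs were given by Bernshteyn, Delcourt, Towsner and
Tserunyan~\cite{BDTT}, Nenadov and Pham~\cite{NP} and Campos and
Samotij~\cite{CS}. Here the container theorem and the union bound are
replaced together by Proposition~\ref{prop:all}, whose proof takes less
than a page.

The closest earlier argument, and the inspiration for ours, is the
proof of~\cite[Theorem~B]{CS}. Campos and Samotij condition a random
set on being independent, and build a fingerprint from vertices that
this set is unlikely to contain. To apply their theorem one combines it
with Janson's inequality and a union bound. We instead take a
\emph{largest} independent subset of an unconditioned random set. Its
expected size obeys a one-line exchange inequality, and a first-moment
deletion argument is then enough. The idea of branching on an element
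all of whose colours make progress comes from work on testing
colourability and satisfiability~\cite{AK02,AS03}. The encoding of
colourings by edge--colour pairs, and the averaging that begins the
proof of Lemma~\ref{lem:one}, are as in~\cite{NS16,AKMM}. The rest of
that lemma is a standard calculation (cf.~\cite[Chapter~3]{JLR}).

\subsection{Organisation and conventions}

Section~\ref{sec:prelims} records two facts about dense structures. In
Section~\ref{sec:outline} we describe the argument and state a general
theorem that implies all the results above. That theorem is proved in
Section~\ref{sec:proof}.

We write $X_p$ for the random subset of~$X$ that contains each element
independently with probability~$p$, and $A+u$ and $A-u$ for
$A\cup\{u\}$ and $A\setminus\{u\}$. Logarithms are natural. Copies of
$H$ are labelled: a copy in~$G$ is an injection $V(H)\to V(G)$ that
maps edges to edges. Copies of cliques are counted as vertex sets.

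\section{Preliminaries}
\label{sec:prelims}

\subsection{The canonical Ramsey theorem}

The only result that we use without proof is the finite form of the
theorem of Erd\H{o}s and Rado.

\begin{theorem}[Erd\H{o}s--Rado~\cite{ER50}]
  \label{thm:ER}
  For all $v\geq k\geq2$ there is $t=t(k,v)$ such that, for every
  $\chi\colon\binom{[t]}{k}\to\NN$, there are a $v$-set
  $W\subseteq[t]$ and a set $I\subseteq[k]$ with
  \[
    \chi(e)=\chi(e')\iff\pi_I(e)=\pi_I(e')
    \qquad\text{for all }e,e'\in\tbinom{W}{k}.
  \]
\end{theorem}

Given $H$ on $v$ vertices, $\sigma$ and $\cT$, map $V(H)$ onto $W$
preserving the order if $I\in\cT$, and reversing it otherwise, in which
case $\iota(I)\in\cT$. This shows that every edge-coloured $K_t^{(k)}$
contains a copy of~$H$ that is canonical with respect to $\sigma$
and~$\cT$.

\subsection{Locally dense graphs}

An $n$-vertex graph is \emph{$(\rho,d)$-dense} if every set $U$ of at
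least $\rho n$ vertices spans at least $d\binom{|U|}{2}$ edges. The
following fact is due to R\"odl and Ruci\'nski~\cite[Lemma~2]{RR95}. It
is needed only for Theorem~\ref{thm:local}.

\begin{lemma}
  \label{lem:cliques}
  Let $t\geq2$, $d\in(0,1]$ and $\rho=(d/4)^t$. Every $(\rho,d)$-dense
  graph on $n\geq2/\rho$ vertices has at least $(\rho n)^t/t!$ copies
  of~$K_t$.
\end{lemma}

\begin{proof}
  If $|U|\geq\rho n\geq2$, then the degrees inside $U$ sum to at least
  $d|U|^2/2$, so at least $d|U|/4$ vertices of~$U$ have at least
  $d|U|/4$ neighbours in~$U$. Starting from the whole vertex set,
  choose such a vertex and replace $U$ by its neighbourhood in~$U$.
  This can be done $t$ times, with at least $\rho n$ choices each
  time, and the chosen vertices form a clique.
\end{proof}

\section{Outline of the proof}
\label{sec:outline}

Let $q=n^{-1/m_k(H)}$. If a colouring of the host is fixed \emph{in
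advance}, then a $q$-random sample of its edges contains, on average,
of order $qn^k$ edge-disjoint canonical copies of~$H$. The real task is
to handle colourings chosen after the random hypergraph has been seen.

To do so, we expose the $p$-random hypergraph one edge at a time and
branch over the colours of each edge that turns out to be present. We
measure a partial colouring by the expected number of coloured edges
from an auxiliary $q$-random sample that can be added to it without
creating a canonical copy. This quantity is at most $rqn^k$ and is
never negative. Until a constant fraction of the host has been exposed,
the statement about fixed colourings supplies an unexposed edge each of
whose colours lowers the quantity by a constant. We expose that edge
next. A branch can thus survive only $O(rqn^k)$ present edges, whereas
of order $pn^k$ are expected. This gives the following result.

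\begin{theorem}
  \label{thm:general}
  Let $H$ be a $k$-graph with at least two edges, $t=t(k,v(H))$ and
  $a\in(0,1]$. There are $c,C>0$, depending only on $H$ and~$a$, with
  the following property. Let $\Gamma$ be a $k$-graph on $[n]$ with at
  least $an^t$ copies of $K_t^{(k)}$, let $\cL$ be an $r$-list
  assignment on $E(\Gamma)$, and fix an ordering $\sigma$ of $V(H)$
  and a transversal~$\cT$. If
  \[
    Cr\log(2r)\,n^{-1/m_k(H)}\leq p\leq1,
  \]
  then, with probability at least $1-\exp(-cpn^k)$, every colouring of
  $\Gamma\cap\bfg^{(k)}(n,p)$ compatible with~$\cL$ contains a copy
  of~$H$ that is canonical with respect to $\sigma$ and~$\cT$.
\end{theorem}

For Theorems~\ref{thm:main} and~\ref{thm:hyper}, take
$\Gamma=K_n^{(k)}$ and $a=t^{-t}$, and sum the failure probabilities
over the boundedly many pairs $(\sigma,\cT)$. The sum tends to zero,
since any two edges of $H$ show that $m_k(H)\geq1/k$, whence
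$pn^k\to\infty$. Taking instead $k=2$, $\rho=(d/4)^t$ and
$a=\rho^t/t!$, and using Lemma~\ref{lem:cliques}, we obtain the
remaining theorem of~\cite{AKMM}.

\begin{theorem}[{\cite[Theorem~3.1]{AKMM}}]
  \label{thm:local}
  For every graph $H$ with at least two edges, $r\geq1$ and
  $d\in(0,1]$ there are $\rho,c>0$ as follows. Let $\Gamma$ be a
  $(\rho,d)$-dense graph on $[n]$ with an $r$-list assignment~$\cL$,
  and let $\sigma$ be an ordering of $V(H)$. If
  $p=\omega(n^{-1/m_2(H)})$ and $n$ is large, then, with probability
  at least $1-\exp(-cpn^2)$, every colouring of $\Gamma\cap\bfg(n,p)$
  compatible with~$\cL$ contains a copy of~$H$ that is canonical with
  respect to~$\sigma$.
\end{theorem}

As $c$ and $C$ in Theorem~\ref{thm:general} do not depend on~$r$, that
theorem also allows the lists to grow with~$n$.

\section{Proof}
\label{sec:proof}

\subsection{One colouring}

Let $H$, $t$, $a$, $\Gamma$, $\sigma$ and $\cT$ be as in
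Theorem~\ref{thm:general}, and let `canonical' refer to $\sigma$
and~$\cT$. Put
\[
  v=v(H),\qquad h=e(H),\qquad q=n^{-1/m_k(H)},\qquad K=2^hv^v.
\]

\begin{lemma}
  \label{lem:one}
  Fix any colouring of $E(\Gamma)$. The largest number of pairwise
  edge-disjoint canonical copies of $H$ in $E(\Gamma)_q$ has
  expectation at least $a^2qn^k/(4K)$.
\end{lemma}

\begin{proof}
  Each $K_t^{(k)}$ in $\Gamma$ contains a canonical copy of~$H$, and a
  copy lies in at most $n^{t-v}$ such cliques. Hence $\Gamma$ has at
  least $an^v$ canonical copies. On average at least $a\mu$ of them lie
  in $E(\Gamma)_q$, where $\mu:=n^vq^h$.

  By the definition of $m_k(H)$, every $F\subseteq H$ with at least one
  edge satisfies
  \begin{equation}
    \label{eq:density}
    n^{v(F)}q^{e(F)}\geq qn^k.
  \end{equation}
  If two copies $\psi,\psi'$ share an edge, let $F\subseteq H$ be
  spanned by the edges that $\psi'$ maps to edges of $\psi(H)$. There
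  are at most $2^h$ choices for~$F$, at most $n^v$ for~$\psi$, and then
  at most $v^vn^{v-v(F)}$ for~$\psi'$. So the expected number of such
  pairs in $E(\Gamma)_q$ is at most
  \[
    \sum_Fv^vn^{2v-v(F)}q^{2h-e(F)}\leq\frac{K\mu^2}{qn^k}.
  \]

  Mark each canonical copy independently with probability
  $\theta:=aqn^k/(2K\mu)$, which is at most~$1$ by~\eqref{eq:density}
  with $F=H$. Among the marked copies in $E(\Gamma)_q$, discard one
  from each pair of distinct copies sharing an edge. The copies that
  remain are edge-disjoint, and their expected number is at least
  \[
    \theta a\mu-\theta^2\frac{K\mu^2}{qn^k}=\frac{a^2qn^k}{4K}.
    \qedhere
  \]
\end{proof}

\subsection{From one colouring to all colourings}

This step uses no structure at all. Let $X$ be a set of at most $N$
elements, give each $x\in X$ a non-empty list $\cL(x)$ of at most $r$
colours, and let
\[
  Z:=\{(x,i):x\in X,\ i\in\cL(x)\}.
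\]
Colourings are now always chosen from the lists, and a colouring $\chi$
of $Y\subseteq X$ is identified with the set
$\{(x,\chi(x)):x\in Y\}\subseteq Z$. Suppose that certain subsets
of~$Z$ are called \emph{free}, that $\emptyset$ is free, and that
subsets of free sets are free.

\begin{proposition}
  \label{prop:all}
  Let $0<q\leq1/2$ and $\eta>0$. Suppose that, for every colouring
  $\chi$ of~$X$, the least number of elements whose removal makes the
  random set $\chi_q$ free has expectation at least $\eta qN$. Then,
  for every $p\in[0,1]$,
  \[
    \Pr[X_p\text{ has a free colouring}]
    \leq(2r)^{4rqN/\eta}\,e^{-\eta pN/4}.
  \]
\end{proposition}

\begin{proof}
  For each free set $S$ and each $A\subseteq Z$, fix a largest set
  $J_S(A)\subseteq A$ such that $S\cup J_S(A)$ is free. Let $R=Z_q$
  and, for $u\in Z$, define
  \[
    f(S):=\EE|J_S(R)|
    \qquad\text{and}\qquad
    \ell_S(u):=\Pr[u\notin J_S(R)\mid u\in R].
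  \]
  Note that $0\leq f(S)\leq rqN$.

  \smallskip\noindent
  \textbf{Step 1.} \emph{If $S+u$ is free, then
  $f(S+u)\leq f(S)-\ell_S(u)/2$.}

  We always have $|J_{S+u}(R)|\leq|J_S(R)|$. If $u\notin R$ and
  $u\notin J_S(R+u)$, then in fact
  \[
    |J_{S+u}(R)|+1\leq|J_S(R+u)|\leq|J_S(R)|,
  \]
  because $J_{S+u}(R)+u$ is a candidate for $J_S(R+u)$, which in turn
  is a candidate for $J_S(R)$. Given $u\notin R$, the set $R+u$ has the
  distribution of $R$ given $u\in R$. So this case has probability
  $(1-q)\ell_S(u)\geq\ell_S(u)/2$, and we take expectations.

  \smallskip\noindent
  \textbf{Step 2.} \emph{If $S$ is free, $Y\subseteq X$ and
  $|X\setminus Y|<\eta N/2$, then some $x\in Y$ has
  $\ell_S(x,i)\geq\eta/2$ for all $i\in\cL(x)$.}

  For each $x\in X$, let $\chi(x)\in\cL(x)$ minimise
  $\ell_S(x,\cdot)$. The set $R\cap\chi$ is distributed as~$\chi_q$,
  and it becomes free when its elements outside $J_S(R)$ are removed.
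  By hypothesis,
  \[
    \eta qN\leq\EE\big|(R\cap\chi)\setminus J_S(R)\big|
    =q\sum_{x\in X}\ell_S(x,\chi(x)).
  \]
  The terms with $x\notin Y$ add up to less than $\eta N/2$, so one of
  the at most $N$ terms with $x\in Y$ is at least $\eta/2$.

  \smallskip\noindent
  \textbf{Step 3.} Let $P(S,Y)$ be the probability that $Y_p$ has a
  colouring whose union with $S$ is free; this is zero unless $S$ is
  free. We prove by induction on $|Y|$ that every free $S$ satisfies
  \begin{equation}
    \label{eq:induction}
    P(S,Y)\leq(2r)^{4f(S)/\eta}\,(1-p/2)^{\eta N/2-|X\setminus Y|}.
  \end{equation}
  If $|X\setminus Y|\geq\eta N/2$, the right-hand side is at least~$1$.
  Otherwise take $x\in Y$ from Step~2, and let $B$ be the right-hand
  side of~\eqref{eq:induction} for the pair $(S,Y-x)$. By Step~1,
  $f(S+(x,i))\leq f(S)-\eta/4$ whenever $S+(x,i)$ is free. The
  induction hypothesis therefore gives $P(S,Y-x)\leq B$ and
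  $P(S+(x,i),Y-x)\leq B/(2r)$ for all $i\in\cL(x)$. Either $x$ is
  absent from~$Y_p$, or it is present and receives some colour, so
  \begin{align*}
    P(S,Y)&\leq(1-p)\,P(S,Y-x)+p\sum_{i\in\cL(x)}P(S+(x,i),Y-x)\\
          &\leq(1-p)B+pB/2=(1-p/2)B.
  \end{align*}
  This is~\eqref{eq:induction}. The proposition follows on taking
  $S=\emptyset$ and $Y=X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $\eta=a^2/(4K)$, $C=32/\eta^2$ and $c=\eta/8$. As
$Cr\log(2r)\,q\leq p\leq1$, we have $q\leq1/2$. Take $X=E(\Gamma)$ and
$N=n^k$, and call a set of coloured edges $A\subseteq Z$ free if no
subset of~$A$ is the coloured edge set of a canonical copy of~$H$.

For any colouring $\chi$ of~$X$, making $\chi_q$ free requires removing
an element from each member of any family of edge-disjoint canonical
copies in it. Lemma~\ref{lem:one} thus gives the hypothesis of
Proposition~\ref{prop:all}. Consequently, the probability that
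$\Gamma\cap\bfg^{(k)}(n,p)$ has a compatible colouring with no
canonical copy of~$H$ is at most
\[
  \exp\left(\frac{4r\log(2r)\,qN}{\eta}-\frac{\eta pN}{4}\right)
  \leq\exp\left(-\frac{\eta pN}{8}\right)=\exp(-cpn^k),
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{ABLM}
P.~Allen, J.~B\"ottcher, J.~Lada and D.~Mergoni Cecchelli,
\emph{A generalised transference principle}, arXiv:2608.17982.

\bibitem{AK02}
N.~Alon and M.~Krivelevich, \emph{Testing $k$-colorability},
SIAM J. Discrete Math. \textbf{15} (2002), 211--227.

\bibitem{AS03}
N.~Alon and A.~Shapira, \emph{Testing satisfiability},
J. Algorithms \textbf{47} (2003), 87--103.

\bibitem{AKMM}
J.~D. Alvarado, Y.~Kohayakawa, P.~Morris and G.~O. Mota,
\emph{A canonical Ramsey theorem with list constraints in random
(hyper-)graphs}, arXiv:2304.01846.

\bibitem{AKMM2}
J.~D. Alvarado, Y.~Kohayakawa, P.~Morris and G.~O. Mota,
\emph{A canonical Ramsey theorem for even cycles in random graphs},
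arXiv:2411.14566.

\bibitem{BMS15}
J.~Balogh, R.~Morris and W.~Samotij,
\emph{Independent sets in hypergraphs},
J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BDTT}
A.~Bernshteyn, M.~Delcourt, H.~Towsner and A.~Tserunyan,
\emph{A short nonalgorithmic proof of the containers theorem for
hypergraphs}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1739--1749.

\bibitem{CS}
M.~Campos and W.~Samotij,
\emph{Towards an optimal hypergraph container lemma}, arXiv:2408.06617.

\bibitem{CG16}
D.~Conlon and W.~T. Gowers,
\emph{Combinatorial theorems in sparse random sets},
Ann. of Math. (2) \textbf{184} (2016), 367--454.

\bibitem{ER50}
P.~Erd\H{o}s and R.~Rado, \emph{A combinatorial theorem},
J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{FRS10}
E.~Friedgut, V.~R\"odl and M.~Schacht,
\emph{Ramsey properties of random discrete structures},
Random Structures Algorithms \textbf{37} (2010), 407--436.

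\bibitem{JLR}
S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs},
Wiley-Interscience, New York, 2000.

\bibitem{KS}
N.~Kam\v{c}ev and M.~Schacht,
\emph{Canonical colourings in random graphs},
J. London Math. Soc. (2025).

\bibitem{N26}
R.~Nenadov,
\emph{Simplified dense model theorem for random discrete structures},
arXiv:2610.39176.

\bibitem{NP}
R.~Nenadov and H.~T. Pham,
\emph{Short proof of the hypergraph container theorem},
Combin. Probab. Comput. (2025), arXiv:2408.08514.

\bibitem{NS16}
R.~Nenadov and A.~Steger,
\emph{A short proof of the random Ramsey theorem},
Combin. Probab. Comput. \textbf{25} (2016), 130--144.

\bibitem{R30}
F.~P. Ramsey, \emph{On a problem of formal logic},
Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{RR95}
V.~R\"odl and A.~Ruci\'nski,
\emph{Threshold functions for Ramsey properties},
J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

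\bibitem{ST15}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers},
Invent. Math. \textbf{201} (2015), 925--992.

\end{thebibliography}

\end{document}
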